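\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}

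\begin{document}
\title{Projections of points and chains of admissible subcategories on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a closed subset, the singular locus, to every admissible subcategory of the derived category of a smooth projective surface. Using it, we prove that in any semi-orthogonal decomposition the projection of a general point is independent of the point for all but at most two components. Two exceptions occur precisely on surfaces fibered in rational curves.

This is a partial result towards Kuznetsov's Noetherian conjecture for surfaces. It reduces the conjecture to components in which the projection of a point is constant. We prove that such components are numerically non-trivial under a splitting hypothesis. We do not prove the conjecture in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

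\subsection{Background and motivation}~

Kuznetsov's \emph{Noetherian conjecture} predicts that chains of admissible subcategories in the derived category of a smooth projective variety stabilize, cf.\ \cite[Section 9]{kuz1}. Additive invariants would prove this if they detected all non-zero admissible subcategories. They fail to do so already in dimension two: there are phantom subcategories on Barlow surfaces \cite{bgks} and on rational surfaces \cite{kra,mxy}.

The known positive results for surfaces rely on special geometry. Kawatani and Okawa \cite{ko} constrain decompositions by means of canonical sections and the Picard variety. Pirozhkov \cite{pir} classifies the admissible subcategories of $\Db(\bP^2)$ by analyzing projections of skyscraper sheaves with the help of an anticanonical curve. Subcategories supported on curves are studied in \cite{pir2,kri}.

We prove a bound that holds on every surface. It does not use additive invariants, so it applies to phantoms as well.

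\subsection{Singular loci of admissible subcategories}~

Let $S$ be a smooth projective surface, and let $\cB\subseteq\Db(S)$ be admissible. For a point $x\in S$, denote by $B_x\in\cB$ the image of the skyscraper sheaf $\cO_x$ under the right adjoint of the inclusion. We call $B_x$ the \emph{projection} of $x$. The \emph{singular locus} $\Sing(\cB)$ consists of the points at which some cohomology sheaf of some object of $\cB$ is not locally free.

We show in Proposition \ref{prop:closed} that $\Sing(\cB)$ is closed and that there are two possibilities.
\begin{itemize}
\item $\Sing(\cB)\neq S$. This holds if and only if the isomorphism class of $B_x$ is constant on a non-empty open set. We then call $\cB$ \emph{lisse}.
\item $\Sing(\cB)=S$. We then call $\cB$ \emph{mobile}.
\end{itemize}
For example, on $\bP^2$ the subcategory $\langle\cO\rangle$ is lisse, while $\langle\cO,\cO(1)\rangle$ is mobile.

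\subsection{Main results}~

Our main result bounds the number of mobile components.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro1}
A semi-orthogonal decomposition of $\Db(S)$ has at most two mobile components. There is a decomposition with two mobile components if and only if $S$ admits a morphism to a curve with general fiber $\bP^1$.
\end{thm}

We call an admissible subcategory \emph{numerically trivial} if its Euler form vanishes identically. For lisse subcategories we prove the following.

\begin{thm}[Propositions \ref{prop:lisse} and \ref{prop:semisimple}]\label{thm:intro2}
Let $\cB\neq0$ be lisse, and let $B$ be the projection of a general point.
\begin{itemize}
\item[$(1)$] $\Sing(\cB)$ is a finite union of curves $C$ with $C^2\leq0$. If $B=0$, then $\cB$ is supported on $\Sing(\cB)$.
\item[$(2)$] If $B\neq0$, then $p_g(S)=q(S)=0$, and the sum $F$ of the cohomology sheaves of $B$ satisfies $\Ext^1(F,F)=0$.
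\item[$(3)$] $\cB$ is not numerically trivial if $B\neq0$ and $\Ext^2(F,F)=0$, or if $\Sing(\cB)=\emptyset$ and $\End(B)$ is semisimple.
\end{itemize}
\end{thm}

Let $\rho$ be the Picard number of $S$. The two theorems have the following consequence.

\begin{cor}[Corollary \ref{cor:bound}]\label{cor:intro}
In a semi-orthogonal decomposition of $\Db(S)$, all but at most $\rho+4$ components are both lisse and numerically trivial. Hence the Noetherian conjecture holds for $S$, and every chain has length at most $\rho+4$, unless $S$ carries a non-zero numerically trivial lisse subcategory.
\end{cor}

These results fall short of the Noetherian conjecture for surfaces. What is missing is an answer to the following question, which we settle only in the cases of Theorem \ref{thm:intro2}\,(3) and Proposition \ref{prop:split}.

\begin{ques}\label{ques}
Is every numerically trivial lisse subcategory zero?
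\end{ques}

Krah's phantom is not a counterexample, since it is mobile. Moreover, a decomposition having this phantom as a component has at most $14$ components, see Example \ref{exa:krah}.

The idea of studying the cohomology sheaves of projections of points is taken from Pirozhkov \cite{pir}, and Lemma \ref{lem:mukai} is a version of a lemma of Mukai \cite{muk}. In place of an anticanonical curve, we use filtrations by supports together with derived duality.

\subsection{Notations and conventions}~

We work over $\bC$, and $S$ is a smooth connected projective surface with canonical bundle $\omega$. Points are closed, and curves are integral. For $X,Y\in\Db(S)$, we put
\[
\cH(X)=\bigoplus_iH^i(X),\quad X^\vee=\mathbf{R}\mathcal{H}om(X,\cO_S),\quad \Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i]).
\]
We write $\End(X)$ for the endomorphisms of degree zero. In a decomposition $\langle\cA,\cB\rangle$ we have $\Hom^*(\cB,\cA)=0$. Components of semi-orthogonal decompositions of $\Db(S)$ are admissible, and we only count non-zero components. For a closed subset $Z\subseteq S$ and a coherent sheaf $F$, we denote by $\Gamma_ZF$ the largest subsheaf of $F$ supported on $Z$. A \emph{fibration} is a morphism from $S$ onto a smooth projective curve with connected fibers.

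\section{Singular loci}

\subsection{Complexes over the local ring}~

Let $R=\cO_{S,x}$, with residue field $\bC$. We call a perfect complex over $R$ \emph{free} if its cohomology modules are free. Equivalently, its minimal free resolution has zero differential. In particular, $X$ is free if and only if $X^\vee$ is.

\begin{lem}\label{lem:free}
Let $X$ be a perfect complex over $R$. If every morphism $X\to\bC[i]$ factors through a free complex, then $X$ is free.
\begin{proof}
A morphism from a free complex to $\bC[i]$ factors through $R[i]\to\bC[i]$. Hence $\Hom(X,R[i])\to\Hom(X,\bC[i])$ is surjective for all $i$. This means that the cocycles of the minimal resolution of $X^\vee$ span each term modulo the maximal ideal. By Nakayama's lemma, the differential is zero.
\end{proof}
\end{lem}

\begin{lem}\label{lem:tf}
Let $X$ be a perfect complex over $R$ with torsion-free cohomology.
\begin{itemize}
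\item[$(1)$] If $X$ is not free, then $\cH(X^\vee)$ has a non-zero submodule of finite length.
\item[$(2)$] Every morphism $\bC[i]\to X^\vee$ induces the zero map on cohomology.
\end{itemize}
\begin{proof}
Torsion-free $R$-modules have projective dimension at most one. Thus $X$ is the sum of its shifted cohomology modules, and we may assume that $X=M$ is a torsion-free module. Then $H^0(M^\vee)$ is torsion-free, and $H^1(M^\vee)=\Ext^1_R(M,R)$ has finite length and vanishes only if $M$ is free. This proves (1). A morphism as in (2) can be non-zero on cohomology only if $i=-1$. Since $\bC^\vee\cong\bC[-2]$, we have $\Hom(\bC[-1],M^\vee)\cong\Hom(M,\bC[-1])=0$.
\end{proof}
\end{lem}

\begin{dfn}
For $X\in\Db(S)$, let $\Sing(X)\subsetneq S$ be the closed set of points at which $\cH(X)$ is not locally free. For an admissible subcategory $\cB$, put
\[
\Sing(\cB)=\bigcup_{X\in\cB}\Sing(X).
\]
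We call $\cB$ \emph{mobile} if $\Sing(\cB)=S$, and \emph{lisse} otherwise.
\end{dfn}

Note that $\Sing(X^\vee)=\Sing(X)$. A curve $C$ is contained in $\Sing(X)$ if and only if $\cH(X)$ has torsion at the generic point of $C$, that is, if and only if $\Gamma_C\cH(X)$ has support $C$.

\subsection{Cohomology sheaves of orthogonal objects}~

An object $X\in\Db(S)$ has \emph{gluing classes} $\xi^i_X\in\Ext^2(H^i(X),H^{i-1}(X))$, defined by its truncations. We use the following standard facts, see \cite[Section 3]{iu}. The maps induced on cohomology by a morphism commute with the gluing classes. Every finite sequence of coherent sheaves $M^i$, together with classes in $\Ext^2(M^i,M^{i-1})$, comes from an object of $\Db(S)$. Finally, there is a spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(H^i(X),H^{i+q}(Y))\Longrightarrow\Hom(X,Y[p+q]).
\]
Its only possibly non-zero differential is
\begin{equation}\label{eq:d2}
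d_2\colon\Hom(\cH(X),\cH(Y))\to\Ext^2(\cH(X),\cH(Y)),\qquad u\mapsto\pm u\,\xi_X\pm\xi_Y\,u,
\end{equation}
where the signs depend only on the degrees. This gives the following.

\begin{lem}\label{lem:ext1}
We have $\Hom^*(X,Y)=0$ if and only if $\Ext^1(\cH(X),\cH(Y))=0$ and the map \eqref{eq:d2} is bijective.
\end{lem}

\begin{lem}\label{lem:mukai}
Let $F,G$ be coherent sheaves with $\Ext^1(F,G)=0$, and let $Z\subseteq S$ be closed. Then $\Ext^1(\Gamma_ZF,\Gamma_ZG)=0$.
\begin{proof}
Put $T=\Gamma_ZF$ and $T'=\Gamma_ZG$. We have
\[
\Hom(T,G/T')=0,\qquad \Ext^2(F/T,T')\cong\Hom(T',(F/T)\otimes\omega)^*=0.
\]
Hence, in the sequence $\Ext^1(F,T')\to\Ext^1(T,T')\to\Ext^1(T,G)$, the first map is surjective and the second is injective. Their composition factors through $\Ext^1(F,G)=0$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:orth}
Assume that $\Hom^*(X,Y)=0$. Let $x$ be a point, and let $C,C'$ be curves on $S$.
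\begin{itemize}
\item[$(1)$] One of $\Gamma_x\cH(X)$ and $\Gamma_x\cH(Y)$ is zero.
\item[$(2)$] If $C\subseteq\Sing(X)\cap\Sing(Y)$, then $C^2\leq0$.
\item[$(3)$] If $C^2=0$, then $\Ext^*(\Gamma_C\cH(X),\Gamma_C\cH(Y))=0$.
\item[$(4)$] Suppose that $C\subseteq\Sing(X)$, $C'\subseteq\Sing(Y)$ and $C\cap C'\neq\emptyset$. Then $C\subseteq\Sing(Y)$ or $C'\subseteq\Sing(X)$.
\end{itemize}
\begin{proof}
For a closed subset $Z\subsetneq S$, put $T=\Gamma_Z\cH(X)$ and $T'=\Gamma_Z\cH(Y)$. By Lemmas \ref{lem:ext1} and \ref{lem:mukai}, $\Ext^1(T,T')=0$. Since both sheaves have rank zero, Riemann--Roch gives
\begin{equation}\label{eq:rr}
\dim\Hom(T,T')+\dim\Ext^2(T,T')=-c_1(T)\cdot c_1(T').
\end{equation}
For $Z=\{x\}$ we obtain $\Hom(T,T')=0$, which implies (1). Taking $Z=C$ gives (2) and (3). If (4) fails, then $C\neq C'$. For $Z=C\cup C'$, the classes $c_1(T)$ and $c_1(T')$ are then positive multiples of $C$ and $C'$, respectively. So the right hand side of \eqref{eq:rr} is negative, which is absurd.
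\end{proof}
\end{prop}

\subsection{Projections of points}~

Let $\Db(S)=\langle\cA,\cB\rangle$. For a point $x$, consider the decomposition triangle
\begin{equation}\label{eq:tri}
B_x\xrightarrow{\ \varepsilon_x\ }\cO_x\longrightarrow A_x\longrightarrow B_x[1].
\end{equation}
The subscript refers to the projected point and not to a stalk. The long exact cohomology sequence of \eqref{eq:tri} yields an exact sequence
\begin{equation}\label{eq:alpha}
0\to\cH(A_x)\to\cH(B_x)\to\cO_x\to0
\end{equation}
if the map $\cO_x\to H^0(A_x)$ is zero. Otherwise it yields an exact sequence
\begin{equation}\label{eq:beta}
0\to\cO_x\to\cH(A_x)\to\cH(B_x)\to0.
\end{equation}
In either case, $\Sing(A_x)$ and $\Sing(B_x)$ contain the same curves.

\begin{lem}\label{lem:detect}
We have $x\in\Sing(\cB)$ if and only if $x\in\Sing(B_x)$, and $x\in\Sing(\cA)$ if and only if $x\in\Sing(A_x)$. Moreover, $\Sing(\cA)\cup\Sing(\cB)=S$.
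\begin{proof}
Let $X\in\cB$. Every morphism $X\to\cO_x[i]$ factors through $B_x[i]$, and such morphisms can be computed over $\cO_{S,x}$. If $B_x$ is free at $x$, so is $X$ by Lemma \ref{lem:free}. This proves the first assertion. The second one is the first one for the decomposition $\langle\cB^\vee,\cA^\vee\rangle$, since $\cO_x^\vee\cong\cO_x[-2]$. Finally, $\cO_x$ is a torsion sheaf of projective dimension two. Hence neither \eqref{eq:alpha} nor \eqref{eq:beta} is possible if both $A_x$ and $B_x$ are free at $x$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:closed}
Let $\cB$ be admissible. Then $\Sing(\cB)$ is closed, and the objects $B_x$ with $x\notin\Sing(\cB)$ are isomorphic to each other. Conversely, if the isomorphism class of $B_x$ is constant on a non-empty open set, then $\cB$ is lisse.
\begin{proof}
Let $G$ be a split generator of $\cB$, for example the projection of a split generator of $\Db(S)$. Let $x\notin\Sing(\cB)$. Choose an affine neighborhood $V$ of $x$ on which $G$ and $B_x$ are sums of shifts of $\cO_V$. In this trivialization, $\varepsilon_x$ is a covector on the term of degree zero. The same covector defines a morphism $\eta_y\colon B_x\to\cO_y$ for every $y\in V$.

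The induced map $\Hom^*(G,B_x)\to\Hom^*(G,\cO_y)$ is given by a matrix of regular functions of $y$, and it is invertible at $y=x$. So it is invertible for all $y$ near $x$. For these $y$, the cone of $\eta_y$ lies in $\cB^\perp$, and therefore $B_y\cong B_x$. In particular $B_y$ is free at $y$, and $y\notin\Sing(\cB)$ by Lemma \ref{lem:detect}. This proves the first assertion, because open subsets of $S$ are connected.

Conversely, if $B_y\cong B$ for general $y$, then a general $y$ lies outside $\Sing(B_y)$. So Lemma \ref{lem:detect} applies.
\end{proof}
\end{prop}

\section{Decompositions with two components}

Throughout this section, $\Db(S)=\langle\cA,\cB\rangle$, and we use the notation of \eqref{eq:tri}.

\subsection{Common singular points}~

The following is the key step. It says that the two projections of a point cannot both have an isolated singularity at that point.

\begin{thm}\label{thm:common}
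Let $x\in\Sing(\cA)\cap\Sing(\cB)$. Then $x$ lies on a curve $C$ that is contained in $\Sing(A_x)\cap\Sing(B_x)$. Every such curve satisfies $C^2\leq0$.
\begin{proof}
The last assertion is Proposition \ref{prop:orth}\,(2). Write $A=A_x$ and $B=B_x$, and assume that there is no such curve. By Lemma \ref{lem:detect}, $x$ is then an isolated point of the singular locus of each of $A,B,A^\vee,B^\vee$. We say that one of these four objects $X$ \emph{has torsion} if $\Gamma_x\cH(X)\neq0$. If it does not, then $\cH(X)$ is torsion-free at $x$. We know the following.
\begin{itemize}
\item[(a)] One of $A,A^\vee$ has torsion, and so does one of $B,B^\vee$, by Lemma \ref{lem:tf}\,(1).
\item[(b)] At most one of $A,B$ has torsion, and at most one of $A^\vee,B^\vee$ has torsion. This follows from Proposition \ref{prop:orth}\,(1), since $\Hom^*(B,A)=0=\Hom^*(A^\vee,B^\vee)$.
\end{itemize}

Assume that $A$ has torsion. By (a) and (b), $B$ has no torsion, $B^\vee$ has torsion, and $A^\vee$ has no torsion. Applying Lemma \ref{lem:tf}\,(2) to $A^\vee$, we see that $\cO_x\to A$ is zero on cohomology. Thus \eqref{eq:alpha} embeds $\cH(A)$ into $\cH(B)$. This is impossible, as $A$ has torsion and $B$ does not.

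Assume that $A$ has no torsion. By (a) and (b), $A^\vee$ has torsion, $B^\vee$ has no torsion, and $B$ has torsion. The sequence \eqref{eq:beta} is excluded, so \eqref{eq:alpha} holds. The non-zero subsheaf $\Gamma_x\cH(B)$ meets $\cH(A)$ trivially, and hence maps isomorphically onto $\cO_x$. Thus $\cO_x$ is a direct summand of $\cH(B)$. By Lemma \ref{lem:ext1} and Serre duality,
\[
\Ext^1(\cH(A),\cO_x)\cong\Ext^1(\cO_x,\cH(A))^*=0.
\]
So $\cH(A)$ is locally free at $x$, which is again a contradiction.
\end{proof}
\end{thm}

\subsection{Curves through a very general point}~

The following is well known. We include the argument.

\begin{lem}\label{lem:vg}
There is a countable union of curves $\Sigma\subsetneq S$ such that every curve $C\not\subseteq\Sigma$ with $C^2\leq0$ is a smooth fiber of a fibration.
\begin{proof}
The curves on $S$ are parametrized by countably many irreducible locally closed subvarieties $T$ of the Hilbert scheme. Those $T$ which are points account for countably many curves. Suppose that $\dim T>0$ and that the members of $T$ satisfy $C^2\leq0$. Then $C^2=0$, and distinct members are disjoint. Hence the universal curve over $T$ maps injectively to $S$. It follows that $T$ is a curve and that this map is birational.

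We obtain a rational map from $S$ to the smooth projective model of $T$. It has no base points, because the closures of its general fibers are disjoint. So it is a fibration, and all but finitely many members of $T$ are smooth fibers of it.
\end{proof}
\end{lem}

\begin{prop}\label{prop:rational}
Let $x\notin\Sigma$. Every curve through $x$ that is contained in $\Sing(A_x)$, or equivalently in $\Sing(B_x)$, is a smooth rational fiber of a fibration.
\begin{proof}
Let $C$ be such a curve. By Proposition \ref{prop:orth}\,(2) and Lemma \ref{lem:vg}, it is a smooth fiber of a fibration $\pi$. Put $T=\Gamma_C\cH(B_x)$ and $T'=\Gamma_C\cH(A_x)$. Proposition \ref{prop:orth}\,(3) and Serre duality give $\Hom(T',T\otimes\omega)=0$. On the other hand, \eqref{eq:alpha} or \eqref{eq:beta} induces a map $T'\to T$ that is an isomorphism at the generic point of $C$.

Suppose that $C$ has positive genus. Near $\pi(C)$, the sheaf $\pi_*\omega$ is locally free and commutes with base change. So there is a section $s$ of $\omega$ on a neighborhood of $C$ with $s|_C\neq0$. Then $T'\to T\xrightarrow{s}T\otimes\omega$ is non-zero, which is a contradiction.
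\end{proof}
\end{prop}

\begin{lem}\label{lem:three}
Let $C$ be a smooth rational fiber of a fibration. Let $T_1,T_2,T_3$ be coherent sheaves supported on $C$ such that $\Ext^*(T_j,T_i)=0$ for $j>i$. If $T_1$ and $T_3$ have support equal to $C$, then $T_2=0$.
\begin{proof}
Let $M_i\in\Db(C)$ be the derived restriction of $T_i$. On a neighborhood of $C$, the sheaf $\cO_C$ is the cone of an endomorphism of $\cO_S$. By adjunction,
\[
\Hom^*(M_j,M_i)\cong\Hom^*(T_j,T_i\otimes^{\mathbf L}\cO_C)=0\qquad\text{for }j>i.
\]
Each $M_i$ is a sum of shifts of line bundles and torsion sheaves on $C\cong\bP^1$. By Nakayama's lemma, $M_1$ and $M_3$ have summands $\cO(a_1)$ and $\cO(a_3)$, and $M_2\neq0$ if $T_2\neq0$. A line bundle and a non-zero torsion sheaf are not orthogonal in either order. So a non-zero $M_2$ has a shift of some $\cO(a_2)$ as a summand. Since $\Ext^*(\cO(a),\cO(b))=0$ only for $b=a-1$, we get $a_1=a_2-1$, $a_2=a_3-1$ and $a_1=a_3-1$. These equations are inconsistent.
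\end{proof}
\end{lem}

\section{Chains of admissible subcategories}

\subsection{Mobile components}~

We are now ready to prove the main theorem.

\begin{thm}\label{thm:main}
A semi-orthogonal decomposition of $\Db(S)$ has at most two mobile components. There is a decomposition with two mobile components if and only if $S$ has a fibration with general fiber $\bP^1$.
\begin{proof}
An admissible subcategory containing a mobile one is mobile. After merging adjacent components, we may therefore assume that all components are mobile. Fix a point $x\notin\Sigma$.

If there are two components, Theorem \ref{thm:common} and Proposition \ref{prop:rational} produce a fibration with a smooth rational fiber. Conversely, let $\pi\colon S\to D$ be such a fibration. Then $\pi^*\Db(D)$ is admissible. For every smooth fiber $C$, it contains $\cO_C$, and its right orthogonal contains $\cO_C(-1)$. Both subcategories are mobile, since their singular loci are dense and closed.

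Suppose now that $\Db(S)=\langle\cA_1,\cA_2,\cA_3\rangle$ with all $\cA_i$ mobile. Let $X_1\in\cA_1$ be the object $A_x$ for the decomposition $\langle\cA_1,\langle\cA_2,\cA_3\rangle\rangle$. Let $X_3\in\cA_3$ be the object $B_x$ for the decomposition $\langle\langle\cA_1,\cA_2\rangle,\cA_3\rangle$. Choose $X_2\in\cA_2$ with $x\in\Sing(X_2)$. By Theorem \ref{thm:common} and Proposition \ref{prop:rational}, these objects have the following properties.
\begin{itemize}
\item[(a)] $\Hom^*(X_j,X_i)=0$ for $j>i$, and $x\in\Sing(X_2)$.
\item[(b)] For $i=1,3$, the set $\Sing(X_i)$ contains a curve through $x$. Every such curve is a smooth rational fiber of a fibration.
\end{itemize}
The triple $(X_3^\vee,X_2^\vee,X_1^\vee)$ has the same properties. By Lemma \ref{lem:tf}\,(1), we may thus assume that the stalk of $\cH(X_2)$ at $x$ is not torsion-free.

\emph{Claim}: There is a curve $C$ through $x$ with $C\subseteq\Sing(X_1)\cap\Sing(X_3)$ and $\Gamma_C\cH(X_2)\neq0$.

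By (b) and Proposition \ref{prop:orth}\,(4), some curve $C_0$ through $x$ lies in $\Sing(X_1)\cap\Sing(X_3)$. If $\Gamma_{C_0}\cH(X_2)\neq0$, we take $C=C_0$. Otherwise, $C_0\not\subseteq\Sing(X_2)$ and $\Gamma_x\cH(X_2)=0$. The torsion of $\cH(X_2)$ at $x$ then has one-dimensional support, so there is a curve $C\subseteq\Sing(X_2)$ through $x$. We apply Proposition \ref{prop:orth}\,(4) to the curves $C$ and $C_0$, first for the pair $(X_2,X_1)$ and then for the pair $(X_3,X_2)$. This shows that $C\subseteq\Sing(X_1)\cap\Sing(X_3)$, and proves the claim.

By (b), $C$ is a smooth rational fiber, so $C^2=0$. By Proposition \ref{prop:orth}\,(3), the sheaves $T_i=\Gamma_C\cH(X_i)$ satisfy the assumptions of Lemma \ref{lem:three}. Hence $T_2=0$, which contradicts the claim.
\end{proof}
\end{thm}

\begin{cor}\label{cor:bound}
In a semi-orthogonal decomposition of $\Db(S)$, all but at most $\rho+4$ components are both lisse and numerically trivial. If $S$ has no fibration with general fiber $\bP^1$, then $\rho+4$ can be replaced by $\rho+3$. The same bounds hold for the successive quotients of any strict chain of admissible subcategories.
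\begin{proof}
In each component that is not numerically trivial, choose objects $X_i,Y_i$ with $\chi(X_i,Y_i)\neq0$. The matrix $(\chi(X_i,Y_j))$ is triangular with non-zero diagonal. The Euler form of $S$ has rank $\rho+2$, so there are at most $\rho+2$ such components. Now apply Theorem \ref{thm:main}. The successive quotients of a finite chain, realized as orthogonal complements, are components of a decomposition. This gives the last assertion.
\end{proof}
\end{cor}

\subsection{Lisse components}~

In the rest of the paper, $\cB$ is a lisse subcategory and $\cA=\cB^\perp$. We denote by $B$ the projection of a point outside $\Sing(\cB)$. It is well defined by Proposition \ref{prop:closed}. For $x\notin\Sing(\cB)$ and $X\in\cB$, composition with $\varepsilon_x$ gives isomorphisms
\begin{equation}\label{eq:fiber}
\Hom(X,B[i])\cong\Hom(X,\cO_x[i])\cong\bigl(H^{-i}(X)|_x\bigr)^*,
\end{equation}
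where $|_x$ denotes the fiber at $x$. In particular, a non-zero morphism $X\to B[i]$ induces a non-zero map on the fibers of the cohomology sheaves at $x$.

\begin{prop}\label{prop:lisse}
Put $F=\cH(B)$.
\begin{itemize}
\item[$(1)$] $\Sing(\cB)$ is a finite union of curves $C$ with $C^2\leq0$. If $B=0$, all objects of $\cB$ are supported on $\Sing(\cB)$.
\item[$(2)$] If $B\neq0$, then $\rk F>0$, $\Ext^1(F,F)=0$ and $p_g(S)=q(S)=0$.
\item[$(3)$] If $B\neq0$ and $\Ext^2(F,F)=0$, then $\cB$ is not numerically trivial.
\end{itemize}
\begin{proof}
(1) By Lemma \ref{lem:detect} and Proposition \ref{prop:closed}, we have $\Sing(\cA)=S$. So Theorem \ref{thm:common} applies to every point of the proper closed subset $\Sing(\cB)$. The second assertion follows from \eqref{eq:fiber}.

(2) Let $x\notin\Sing(\cB)$. By \eqref{eq:fiber} for $X=B$, the map $H^0(B)\to\cO_x$ is non-zero. Hence $\rk F>0$ and \eqref{eq:alpha} holds. Since $\Ext^1(F,\cH(A_x))=0=\Ext^1(F,\cO_x)$, we obtain $\Ext^1(F,F)=0$. The trace map $\Ext^1(F,F)\to H^1(\cO_S)$ is surjective, so $q(S)=0$.

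For $p_g$ we argue as in \cite{ko}. Suppose that $s$ is a non-zero section of $\omega$, and choose $x\notin\Sing(\cB)$ with $s(x)\neq0$. By Serre duality, the composition $A_x\to B_x[1]\xrightarrow{s}B_x\otimes\omega[1]$ is zero. Thus \eqref{eq:tri} splits over $\cO_{S,x}$. Then a non-zero free complex is a summand of the residue field, which is absurd.

(3) The gluing classes of $B$ vanish, so $B$ is the sum of its shifted cohomology sheaves. Hence $F\in\cB$, and $\chi(F,B)=\chi(F,\cO_x)=\rk F\neq0$.
\end{proof}
\end{prop}

The next criterion allows non-zero gluing classes. We call a map of sheaves \emph{split} if its kernel is a direct summand of the source and its image is a direct summand of the target.

\begin{prop}\label{prop:split}
Assume that $B\neq0$ and that $H^0(f)$ is split for every morphism $f$ in $\cB$. Then there are $X,Y\in\cB$ with $\dim\Hom^*(X,Y)=1$. In particular, $\cB$ is not numerically trivial.
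\begin{proof}
\emph{Step 1.} Let $f\colon X\to Y$ be a morphism in $\cB$, and let $M^i$ be the image of $H^i(f)$. We show that there is $W\in\cB$ with $H^i(W)\cong M^i$ for all $i$.

Write $\cH(f)=\iota p$, where $p\colon\cH(X)\to M=\bigoplus M^i$ is a split epimorphism and $\iota\colon M\to\cH(Y)$ has a graded retraction $r$. Put $\xi=r\,\xi_Y\,\iota$. From $\xi_Y\iota p=\iota p\,\xi_X$ we get $\xi p=p\,\xi_X$. It follows that $\iota\xi p=\xi_Y\iota p$. Since $p$ has a section, $\iota\xi=\xi_Y\iota$.

Let $W$ be an object with cohomology sheaves $M^i$ and gluing classes $\xi$, and let $A\in\cA$. By the above identities, precomposition with $p$ and with $\iota$ commutes with the differentials \eqref{eq:d2}. The map
\[
\Hom(M,\cH(A))\to\Hom(\cH(X),\cH(A))
\]
is injective, and $d_2$ is injective for $(X,A)$. So $d_2$ is injective for $(W,A)$. The map
\[
\Ext^2(\cH(Y),\cH(A))\to\Ext^2(M,\cH(A))
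\]
is surjective, and $d_2$ is surjective for $(Y,A)$. So $d_2$ is surjective for $(W,A)$. Finally, $\Ext^1(M,\cH(A))=0$, because $M$ is a summand of $\cH(Y)$. By Lemma \ref{lem:ext1}, $W\in{}^\perp\cA=\cB$.

\emph{Step 2.} Choose $X\in\cB$ such that $\rk\cH(X)$ is positive and minimal, and fix $x\notin\Sing(\cB)$. By \eqref{eq:fiber}, $N=\Hom^*(X,B)$ is a non-zero graded module over the graded algebra $\Lambda=\Hom^*(B,B)$.

Let $u\colon X\to B[i]$ be non-zero. The image of $\cH(u)$ is a summand of both $\cH(X)$ and $\cH(B)$, and it has a non-zero fiber at $x$. So it has positive rank. By Step 1 and minimality, this rank equals $\rk\cH(X)$. Hence $\cH(u)$ is injective on the fibers at $x$. By \eqref{eq:fiber}, this means that $\Lambda u=N$. Therefore $N$ is a simple graded module.

A finite-dimensional $\bZ$-graded division algebra over $\bC$ is equal to $\bC$. By the graded density theorem, $\Lambda\to\End_\bC(N)$ is surjective. Lift a rank one idempotent of degree zero in $\End_\bC(N)$ to an idempotent $e\in\End(B)$. The corresponding summand $Y$ of $B$ lies in $\cB$, and $\Hom^*(X,Y)=eN$ is one-dimensional.
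\end{proof}
\end{prop}

\begin{prop}\label{prop:semisimple}
If $\cB\neq0$, $\Sing(\cB)=\emptyset$ and $E=\End(B)$ is semisimple, then $\cB$ is not numerically trivial.
\begin{proof}
By Proposition \ref{prop:lisse}\,(1), $B\neq0$. For $X\in\cB$, consider the natural evaluation map
\[
H^0(X)\to\mathcal{H}om_E\bigl(\Hom(X,B),H^0(B)\bigr).
\]
Since $E$ is semisimple, the target is locally free, and its formation commutes with taking fibers. Let $x$ be any point. By \eqref{eq:fiber}, $H^0(B)|_x$ is isomorphic to the dual $E^*$ as a left $E$-module. So the fiber of the target is $\Hom(X,B)^*$, and the evaluation map at $x$ is the transpose of \eqref{eq:fiber}. Hence the evaluation map is an isomorphism.

Consequently, for every morphism $f$ in $\cB$, the map $H^0(f)$ is obtained by applying an additive functor to a map of semisimple $E$-modules. So it is split, and Proposition \ref{prop:split} applies.
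\end{proof}
\end{prop}

\subsection{Applications}~

The first application covers all surfaces of Picard number one, for instance fake projective planes.

\begin{cor}
Assume that $C^2>0$ for every curve $C$ on $S$. In a semi-orthogonal decomposition of $\Db(S)$, all components except possibly one consist of complexes with locally free cohomology sheaves. At most $\rho+2$ of these components have a semisimple algebra $\End(B)$.
\begin{proof}
The surface $S$ has no fibration. By Theorem \ref{thm:main} and Proposition \ref{prop:lisse}\,(1), all components except possibly one have empty singular locus. The last assertion follows from Proposition \ref{prop:semisimple} and the proof of Corollary \ref{cor:bound}.
\end{proof}
\end{cor}

\begin{cor}\label{cor:collection}
Let $E_1,\ldots,E_m$ be an exceptional sequence of vector bundles with $\Hom(E_i,E_j)=\Ext^1(E_i,E_j)=0$ for $i\neq j$, and put $\cP=\langle E_1,\ldots,E_m\rangle^\perp$. Then $\cP$ is mobile. A semi-orthogonal decomposition of $\Db(S)$ that has $\cP$ as a component has at most $m+1$ components.
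\begin{proof}
The direct sums of the $E_i$ form a semisimple abelian subcategory of the category of coherent sheaves, and it is closed under extensions. So it contains the cohomology sheaves of all objects of ${}^\perp\cP=\langle E_1,\ldots,E_m\rangle$. Hence $\Sing({}^\perp\cP)=\emptyset$, and $\cP$ is mobile by Lemma \ref{lem:detect}. Moreover, Proposition \ref{prop:split} applies to every non-zero admissible subcategory of ${}^\perp\cP$.

Given a decomposition containing $\cP$, mutate the components to the left of $\cP$ through $\cP$. The components other than $\cP$ then form a decomposition of ${}^\perp\cP$. None of them is numerically trivial, and the Euler form of ${}^\perp\cP$ has rank $m$. So there are at most $m$ of them.
\end{proof}
\end{cor}

\begin{exa}\label{exa:krah}
Let $S$ be the blow-up of $\bP^2$ in ten general points, with hyperplane class $h$ and exceptional classes $e_i$. Put $e=\sum e_i$, $D_i=-6h+2e-e_i$ and $L=-19h+6e$. By \cite{kra}, the sequence
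\[
\cO,\ \cO(D_1),\ldots,\cO(D_{10}),\ \cO(L),\ \cO(2L)
\]
is exceptional, and its orthogonal $\cP$ is a phantom. The $\cO(D_i)$ are mutually orthogonal. The other forward differences have negative degree with respect to $h$, so they have no sections. By Serre duality, their first cohomology groups are dual to those of
\[
3h-e+e_i,\qquad 10h-3e-e_i,\qquad 16h-5e,\qquad 29h-9e-e_i,\qquad 35h-11e.
\]
These classes are in standard form, have positive Euler characteristic and have multiplicities at most $11$. The Segre--Harbourne--Gimigliano--Hirschowitz conjecture is known in this range \cite{dj}, so their $H^1$ vanishes. By Corollary \ref{cor:collection}, $\cP$ is mobile, and a decomposition with $\cP$ as a component has at most $14$ components.
\end{exa}

\begin{rem}
Example \ref{exa:krah} does not bound the decompositions of $\cP$ itself. By Theorem \ref{thm:main}, such a decomposition has at most two mobile components. Any further component would give a negative answer to Question \ref{ques}.
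\end{rem}

\end{document}
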